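\documentclass{amsart}
\usepackage{amssymb,amsthm,mathtools}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\epsilon}
\newcommand{\p}{\partial}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\M}{\mathcal M}

\begin{document}

\title[Sharp higher regularity]{Sharp higher regularity in fully nonlinear two-phase free boundary problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that flat free boundaries of two-phase problems with $C^{0,\gamma}$ forcing terms are $C^{2,\gamma}$, with the same $\gamma$ and with universal bounds, when the phases are governed by two uniformly elliptic fully nonlinear operators of class $C^1$. No convexity is required. In the plane we obtain $C^{2,\gamma^*}$ regularity without differentiability of the operators.
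\end{abstract}

\maketitle

\section{Introduction}

Fix $0<\gamma<1$ and $n\ge2$. In the unit ball $B_1\subset\R^n$ we study the problem
\begin{equation}\label{fb}
\begin{cases}
\F_+(D^2u,x)=f_+ & \text{in } B_1^+(u):=\{u>0\},\\
\F_-(D^2u,x)=f_- & \text{in } B_1^-(u):=\{u\le0\}^\circ,\\
u_\nu^+=G(u_\nu^-,\nu,x) & \text{on } F(u):=\p B_1^+(u)\cap B_1.
\end{cases}
\end{equation}
The unit normal $\nu$ points into $B_1^+(u)$, and $u_\nu^\pm\ge0$ are the slopes of $u$ on the two sides of $F(u)$. Let $\M^\pm$ be the Pucci operators with constants $0<\lambda\le\Lambda$, and let $L\ge1$. We always assume that
\begin{equation}\label{HF}
\begin{gathered}
\M^-(N)\le\F_\pm(M+N,x)-\F_\pm(M,x)\le\M^+(N),\qquad \F_\pm(0,x)=0,\\
|\F_\pm(M,x)-\F_\pm(M,y)|\le L\|M\|\,|x-y|^\gamma,\qquad \|f_\pm\|_{C^{0,\gamma}(B_1)}\le L,
\end{gathered}
\end{equation}
and that $G=G(b,\nu,x)$ satisfies
\begin{equation}\label{HG}
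G\ge1/L,\qquad \p_bG\ge0,\qquad G\in C^{1,\gamma}([0,R]\times\mathbb S^{n-1}\times\overline B_1)\quad\text{for all }R.
\end{equation}
In the main theorem we also ask that
\begin{equation}\label{C1}
\begin{gathered}
D_M\F_\pm(\cdot,x)\text{ exists and has, on each set }\{\|M\|\le R\},\\
\text{a modulus of continuity independent of }x.
\end{gathered}
\end{equation}
Linear operators with $C^{0,\gamma}$ coefficients and regularized Bellman or Isaacs operators are examples.

A constant is \emph{universal} if it depends only on $n,\lambda,\Lambda,\gamma,L$, on the norm in \eqref{HG} and, when \eqref{C1} is assumed, on the modulus in \eqref{C1}. The last two enter only for one large value of $R$, determined by $n,\lambda,\Lambda,\gamma,L$. Our main result is the following.

\begin{thm}\label{main}
Assume \eqref{HF}, \eqref{HG} and \eqref{C1}, and let $u$ be a viscosity solution of \eqref{fb} with $|u|\le L$. There is a universal $\bar\eta>0$ such that, if
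\begin{equation}\label{flat}
\{x_n\le-\eta\}\subset\{u\le0\}\subset\{x_n\le\eta\}\quad\text{in }B_1
\end{equation}
holds with $\eta=\bar\eta$, then $F(u)$ is a $C^{2,\gamma}$ graph in $B_{1/2}$. Within a universal distance of $F(u)\cap B_{1/2}$, the function $u$ is $C^{2,\gamma}$ up to $F(u)$ from each side. All these norms have universal bounds.
\end{thm}

The exponent cannot be increased, even for the Laplacian (Remark \ref{ex1}), and the theorem is false without \eqref{C1} when $n\ge6$ (Remark \ref{ex2}). There are two situations in which \eqref{C1} can be dropped. Both allow the Pucci operators.

\begin{thm}\label{rough}
Assume only \eqref{HF} and \eqref{HG}, and let $u$ be a viscosity solution of \eqref{fb} with $|u|\le L$. There are universal $\bar\eta,\gamma^*>0$ with the following property. Suppose that \eqref{flat} holds with $\eta=\bar\eta$, and that either
\begin{enumerate}
\item[(a)] $n=2$, or
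\item[(b)] $\F_+$ is convex or concave in $M$, and $u^-\le\bar\eta$.
\end{enumerate}
Then $F(u)$ is a $C^{2,\gamma^*}$ graph in $B_{1/2}$, with a universal bound.
\end{thm}

The closest earlier result is due to De Silva, Ferrari and Salsa \cite{DFS3}. For the Laplacian, a strictly increasing $G\in C^2$ and a Lipschitz solution, they prove that a flat free boundary is $C^{2,\gamma^*}$ for a small $\gamma^*$, and they indicate the extension to linear operators. Their proof requires $\gamma^*<\gamma^2/(1+2\gamma)$. Theorem \ref{main} reaches the exponent $\gamma$, weakens the hypotheses on $G$ and $u$, and covers nonlinear operators. For a Lipschitz solution one may redefine $G$ for $b>\mathrm{Lip}(u)+1$, so our constants involve no more information than theirs.

For fully nonlinear problems with forcing terms, flat free boundaries were shown to be $C^{1,\alpha}$ in \cite{DFS2}, following the linear theory of \cite{D,DFS1}. Higher regularity in this setting is posed as an open problem in \cite{DFS3}, and again in the survey \cite[Section 5]{FLS}. The obstruction is the starting point of the hodograph method of Kinderlehrer, Nirenberg and Spruck \cite{KNS}. For equations in divergence form, such as the Laplace equation, it can be started from $C^{1,\alpha}$ and Schauder theory then applies; see \cite{KL} and the discussion in \cite{DFS3}. For a fully nonlinear equation it needs second derivatives up to $F(u)$. Theorem \ref{main} provides them.

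\begin{cor}\label{smooth}
In Theorem \ref{main}, suppose also that $\F_\pm$ and $f_\pm$ are $C^{k,\gamma}$ and that $G$ is $C^{k+1,\gamma}$, locally in all their variables, for some $k\ge1$. Then $F(u)\cap B_{1/2}$ is locally $C^{k+2,\gamma}$. If all the data are smooth, or analytic, so is $F(u)\cap B_{1/2}$.
\end{cor}

Assumptions \eqref{HF} and \eqref{HG} are preserved by the dilations $u(rx)/r$, $r<1$. Hence for linear operators, and for all operators in the plane, our theorems apply to a Lipschitz solution near any point where its phases are separated by a $C^1$ surface. For a nonlinear operator the modulus in \eqref{C1} is not preserved, so flatness must be known at a definite scale.

We do not settle the case of nondifferentiable convex operators when $n\ge3$ and both phases are nondegenerate. Our argument reduces it to an Evans--Krylov theorem for flat transmission problems, which Erneta \cite{E} lists as open. For the known theory of these problems see \cite{DFS2,SoS,E}. In a related direction, Zahl \cite{Z} has proved smoothness of flat free boundaries in the nonconvex Alt--Phillips problem.

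The proof is an improvement of flatness by compactness, in the manner of De Silva \cite{D}, carried out at second order as in \cite{DFS3}. Convexity is avoided by combining a boundary expansion with Savin's small perturbation principle \cite{S}, as Silvestre and Sirakov \cite{SS} did for fixed boundaries. The new point is the treatment of the negative phase. We prove a single improvement of flatness which is valid for every size of the negative slope, including zero. The intermediate scales at which \cite{DFS3} loses part of the exponent therefore never appear. No previous regularity of $F(u)$ is used.

Section \ref{outline} contains the definitions and a sketch of the argument, and Sections \ref{initial}--\ref{iteration} contain the proofs of the two theorems. Appendix A states the estimates for fixed boundaries that we use. Corollary \ref{smooth} is proved in Appendix B.

\section{Outline and strategy}\label{outline}

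We write $x=(x',x_n)$, $T=B_1\cap\{x_n=0\}$, and
\[
A^+(u)=B_1^+(u)\cup F(u),\qquad A^-(u)=B_1^-(u)\cup F(u)=\{u\le0\}.
\]
On the letters $A,E,M,Q,w,\varphi$, and on coefficients, the superscripts $\pm$ label the phases. On $u$, $d$, $x_n$ and parentheses they denote positive and negative parts.

Extend $G$ to $b<0$ by $G(b,\cdot)=2G(0,\cdot)-G(-b,\cdot)$ and set
\[
\G(p,\theta,x)=|p|-G\big(\theta|p|,p/|p|,x\big),\qquad p\ne0,\ \theta\in\R .
\]
This function is locally $C^{1,\gamma}$ and nonincreasing in $\theta$.

\begin{defn}\label{visc}
A continuous $u$ is a \emph{viscosity solution} of \eqref{fb} if it solves the two equations in the viscosity sense and the following holds. Let $z\in F(u)$, let $d$ be smooth with $d(z)=0$ and $\nabla d(z)\ne0$, and let $\theta\ge0$. If $d^+-\theta d^-$ touches $u$ from below (resp.\ above) at $z$, then $\G(\nabla d(z),\theta,z)\le0$ (resp.\ $\ge0$).
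\end{defn}

These test functions are among those of \cite{DFS1,DFS2}, so the solutions considered there are included.

A \emph{profile} is a pair $(P,\ell)$, where $P$ is a polynomial of degree at most two with $P(0)=0$ and $\ell$ is affine. It models $u$ by $P$ in the positive phase and by $\ell P$ in the negative one. This is a variant of the two-phase polynomials of \cite{DFS3}. However, we impose no sign on $\ell$, no relation between $\ell(0)$ and $\nabla\ell$, and no compatibility with the equations. Put
\[
\|(P,\ell)\|_r=\frac{|\nabla P(0)|+|\ell(0)|}{r}+\|D^2P\|+|\nabla\ell|,\qquad H(x)=\G(\nabla P(x),\ell(x),x).
\]

\begin{defn}
Let $0\in F(u)$. We say that $u$ is $(P,\ell,\eps)$ \emph{flat} in $B_r$ if
\begin{align*}
|u-P|&\le\eps r^2&&\text{in }A^+(u)\cap B_r,\\
|u-\ell P|\le\eps r^2\quad\text{and}\quad P&\le\eps r^2&&\text{in }A^-(u)\cap B_r.
\end{align*}
At another point $z\in F(u)$, flatness in $B_r(z)$ and the function $H$ are defined after translating $z$ to the origin.
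\end{defn}

In Section \ref{initial} we show that \eqref{flat} implies this kind of flatness, with $\eps$ small, at some scale. In Section \ref{improvement} we improve it. The errors $u-P$ and $u-\ell P$ are divided by the \emph{same} number, whereas in \cite{DFS3} the second one is also divided by the negative slope. Their limits solve
\begin{equation}\label{lim}
\begin{cases}
E^\pm(D^2w^\pm)=0&\text{in }B_1\cap\{\pm x_n>0\},\\
w^-=\theta w^+&\text{on }T,\\
w^+_n+\tau\cdot\nabla'w^+-\kappa w_n^-+h(x')=0&\text{on }T,
\end{cases}
\end{equation}
with $\theta,\kappa\ge0$, $\tau\in\R^{n-1}$ and $h$ affine. A degenerate negative phase is simply the case $\theta=0$.

The delicate step is the derivation of the last line of \eqref{lim}. When $\theta=0$ the natural lower barrier may have a slope of the wrong sign in the negative phase, and then it is not a test function. We use the constraint $u\le0$ in that phase to show that a negligible correction restores the sign.

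We first derive \eqref{lim} for half-relaxed limits, in the sense of Barles and Perthame \cite{BP}. A Harnack inequality is then needed only for the limiting problem (Section \ref{harnack}). Section \ref{limiting} gives second order expansions for \eqref{lim}, and in Section \ref{iteration} we iterate.

\section{Initial configurations}\label{initial}

We begin by checking that the free boundary condition passes to two-plane limits.

\begin{lem}\label{planes}
Let $v_k$ solve problems of the form \eqref{fb} in $B_2$, with operators satisfying the first line of \eqref{HF} and right hand sides tending uniformly to $0$. Suppose that \eqref{flat} holds in $B_2$ with $\eta_k\to0$, and that
\[
v_k\to V:=\alpha x_n^+-\beta x_n^-\quad\text{uniformly},\qquad\alpha,\beta\ge0 .
\]
Suppose also that $G_k(b,\nu,x)\to G_0(b,\nu)$ uniformly for $0\le b\le\beta+1$, with $G_0$ continuous and positive. Then $\alpha=G_0(\beta,e_n)$.
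\end{lem}

\begin{proof}
Let $q=|x'|^2-C_*x_n^2$, with $C_*$ so large that $\M^+(D^2q)<0$.

Assume $\alpha<G_0(\beta,e_n)$. Choose $a>\alpha$ and $b$ with $a<G_0(b,e_n)$, where $0<b<\beta$ if $\beta>0$ and $b=0$ if $\beta=0$. Let $d=x_n+\sigma q$. For small $\sigma>0$ we have, in $\overline B_1\setminus\{0\}$,
\[
ad>V\ \text{ if }x_n\ge0,\qquad bd>V\ \text{ if }x_n\le0\text{ and }\beta>0 .
\]
Let $t_k$ be the least $t$ such that $v_k\le a(d+t)$ in $A^+(v_k)\cap\overline B_1$ and, if $b>0$, also $v_k\le b(d+t)$ in $A^-(v_k)\cap\overline B_1$. Then $t_k\to0$ and the contact points $z_k$ tend to $0$. For large $k$ the comparison functions are strict supersolutions, so $z_k\in F(v_k)$. Thus $a(d+t_k)^+-b(d+t_k)^-$ touches $v_k$ from above at $z_k$. Definition \ref{visc} gives $a\ge G_0(b,e_n)$ in the limit, a contradiction.

If $\alpha>G_0(\beta,e_n)$, choose $a<\alpha$ and $b\in(\beta,\beta+1)$ with $a>G_0(b,e_n)$. Take $d=x_n-\sigma q$ and the largest $t$ for which the reverse inequalities hold. The same argument gives a contact from below, and hence $a\le G_0(b,e_n)$, again a contradiction.
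\end{proof}

\begin{lem}\label{start}
There are positive $K,C_0,\bar r,\gamma_0$, depending only on $n,\lambda,\Lambda,\gamma,L$, with the following property. Given $r\le\bar r$ and $\sigma>0$, there is $\eta>0$, depending on $r,\sigma$ and universal quantities, such that if $u$ solves \eqref{fb}, $|u|\le L$ and \eqref{flat} holds, then at each $z\in F(u)\cap\overline B_{3/4}$ there is a profile with
\[
\|(P,\ell)\|_1\le K,\qquad \p_nP(0)\ge1/L,\qquad|H(0)|\le\sigma,
\]
for which $u$ is $(P,\ell,C_0r^{\gamma_0})$ flat in $B_r(z)$. If in addition $u^-\le\eta$, one can take $\ell\equiv0$.
\end{lem}

\begin{proof}
Consider solutions $u_k$, with varying data, for which $\eta_k\to0$, and points $z_k\in F(u_k)\cap\overline B_{3/4}$. It suffices to prove the conclusion along a subsequence. We may assume that $z_k\to z\in T$ and that the data converge; call $G_\infty$ the limit of the $G_k$.

Lemma \ref{barrier}, applied to $u_k$ in $\{u_k>0\}$ and to $-u_k$ in $\{u_k<0\}$, gives $|u_k|\le C(|x_n|+\eta_k)$ in $B_{7/8}$. By this and the interior H\"older estimate \cite{CC}, a subsequence converges uniformly in $B_{7/8}$. The limit $u_\infty$ vanishes on $T$, satisfies $x_nu_\infty\ge0$, and solves the limiting equations off $T$. By Theorem \ref{SSthm}(ii), for $|x|\le1/16$,
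\[
u_\infty(z+x)=O(|x|^{2+\gamma_0})+
\begin{cases}x_n(\alpha+a\cdot x),&x_n\ge0,\\ x_n(\beta+b\cdot x),&x_n\le0.\end{cases}
\]
Here $\alpha,\beta\ge0$, and the coefficients and the remainder are bounded in terms of $n,\lambda,\Lambda,\gamma,L$.

If $\rho_k\to0$ slowly enough, Lemma \ref{planes} applies to $u_k(z+\rho_kx)/\rho_k$. Hence $\alpha=G_\infty(\beta,e_n,z)\ge1/L$. Let $P=x_n(\alpha+a\cdot x)$, and let $\ell$ be the first order Taylor polynomial at $0$ of $(\beta+b\cdot x)/(\alpha+a\cdot x)$. Then $\|(P,\ell)\|_1\le K$,
\[
\ell P=x_n(\beta+b\cdot x)+O(|x|^3),\qquad H_k(0)=\alpha-G_k(\beta,e_n,z_k)\to0,
\]
and $P\le0$ in $B_{\bar r}\cap\{x_n\le0\}$ if $\bar r$ is small. Now $u_k(z_k+\cdot)\to u_\infty(z+\cdot)$ uniformly in $B_r$, and $A^\pm(u_k)-z_k\subset\{\pm x_n\ge-2\eta_k\}$. The flatness follows for large $k$. If $u_k^-\le\eta_k$, then $\beta=0$ and $b=0$, so $\ell\equiv0$.
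\end{proof}

\section{The improvement of flatness}\label{improvement}

In this section $u$ solves \eqref{fb} in $B_{1/4}$ and $0\in F(u)$. A profile is \emph{admissible} if $\|(P,\ell)\|_1\le K+1$ and $|\nabla P(0)|\ge1/(2L)$. The number $R$ in the definition of universal constants is taken much larger than $(K+1)^2$.

\begin{prop}\label{IF}
There is a universal $\delta\in(0,1/2)$ with the following property. Let $u$ be $(P,\ell,\eps)$ flat in $B_r$, with $(P,\ell)$ admissible and
\begin{equation}\label{small}
\eps\le\delta,\qquad r^\gamma\le\delta\eps,\qquad|H(0)|\le\delta .
\end{equation}
Assume one of the following:
\begin{enumerate}
\item[(I)] \eqref{C1} holds;
\item[(II)] $n=2$;
\item[(III)] $\F_+$ is convex or concave in $M$, and $|\ell(0)|\le\delta$.
\end{enumerate}
Set $\gamma^*=\gamma$ in case {\rm(I)}, and $\gamma^*=\min\{\gamma,\delta\}$ in the other cases. Then there are $\rho\in[\delta,1/2]$ and a profile $(\bar P,\bar\ell)$ such that
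\[
u\text{ is }(\bar P,\bar\ell,\rho^{\gamma^*}\eps)\text{ flat in }B_{\rho r},\qquad\|(\bar P-P,\bar\ell-\ell)\|_r\le\eps/\delta .
\]
\end{prop}

The freedom in the choice of $\rho$ means that we need no uniformity in the estimates for \eqref{lim}.

\begin{proof}
Fix one of the three cases and suppose that there are counterexamples, indexed by $k$, with $\delta_k\to0$. Then $\eps_k,r_k\to0$. We pass to subsequences freely. Constants in this proof may depend on the sequence, but not on $k$.

\smallskip
\textbf{Step 1 -- Normalization.} After a rotation, $\nabla P_k(0)=\alpha_ke_n$ with $\alpha_k>0$. We may assume that $\alpha_k\to\alpha>0$, $\ell_k(0)\to\theta$, and $G_k\to G_0$ in $C^1$ for $|b|\le R$. The functions $H_k$ are bounded in $C^{1,\gamma}$ on a fixed ball. Let
\[
M_k^+(x)=D^2P_k,\qquad M_k^-(x)=D^2(\ell_kP_k)(r_kx).
\]
We measure the failure of the profile to solve the problem by
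\[
\mathfrak e_k=|H_k(0)|+r_k|\nabla'H_k(0)|+r_k\sum_\pm\big|\F^k_\pm(M_k^\pm(0),0)-f^k_\pm(0)\big|,
\]
and we put $\mu_k=\eps_kr_k+\mathfrak e_k$. By \eqref{small},
\begin{equation}\label{mu}
\mu_k\to0,\qquad r_k^{1+\gamma}\le\delta_k\mu_k .
\end{equation}

For $x\in B_1$ set
\[
\tilde u_k(x)=\frac{u_k(r_kx)}{r_k},\qquad\tilde P_k(x)=\frac{P_k(r_kx)}{r_k},\qquad\tilde\ell_k(x)=\ell_k(r_kx).
\]
As polynomials, $\tilde P_k\to\alpha x_n$ and $\tilde\ell_k\to\theta$. Write $A_k^\pm=A^\pm(\tilde u_k)$ and $F_k=F(\tilde u_k)$, and define
\[
w_k^+=\frac{\tilde u_k-\tilde P_k}{\mu_k}\ \text{ in }A_k^+,\qquad w_k^-=\frac{\tilde u_k-\tilde\ell_k\tilde P_k}{\mu_k}\ \text{ in }A_k^- .
\]
From the flatness assumption and $\tilde u_k=0$ on $F_k$,
\begin{equation}\label{basic}
|w_k^\pm|\le\frac{\eps_kr_k}{\mu_k}\le1,\qquad \pm\tilde P_k\ge-\mu_k\ \text{ in }A_k^\pm,\qquad w_k^-=\tilde\ell_kw_k^+\ \text{ on }F_k .
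\end{equation}
In particular
\begin{equation}\label{strip}
A_k^\pm\subset\{\pm x_n\ge-C(r_k+\mu_k)\}.
\end{equation}
Thus $\tilde u_k\le0$ at $-e_n/2$, so $\tilde\ell_k\tilde P_k\le\mu_k$ at that point. It follows that $\theta\ge0$.

In its open phase, $w_k^\pm$ solves $E_k^\pm(D^2w_k^\pm,x)=0$, where
\begin{equation}\label{Ek}
E_k^\pm(N,x)=\frac{r_k}{\mu_k}\Big[\F^k_\pm\Big(M_k^\pm(x)+\frac{\mu_k}{r_k}N,\,r_kx\Big)-f_\pm^k(r_kx)\Big].
\end{equation}
These operators have ellipticity constants $\lambda,\Lambda$, and $|E_k^\pm(0,0)|\le1$. By \eqref{HF} and \eqref{mu},
\[
|E_k^\pm(N,x)-E_k^\pm(N,0)|\le C\delta_k+Cr_k^\gamma\|N\|.
\]
Hence they converge locally uniformly to uniformly elliptic operators $E^\pm(N)$. By the interior H\"older estimate, $w_k^\pm\to w^\pm$ locally uniformly in $B_1\cap\{\pm x_n>0\}$, and $E^\pm(D^2w^\pm)=0$ there.

By \eqref{mu} and \eqref{strip}, uniformly for $x\in F_k$,
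\[
H_k(r_kx)=H_k(0)+r_k\nabla'H_k(0)\cdot x'+o(\mu_k)=\mu_k\big(h(x')+o(1)\big)
\]
with $h$ affine. By construction,
\begin{equation}\label{defect}
|h(0)|+|\nabla h|+|E^+(0)|+|E^-(0)|=\lim\mathfrak e_k/\mu_k .
\end{equation}
Let $\kappa=\p_bG_0(\theta\alpha,e_n,0)\ge0$ and $\tau=\nabla_{p'}\G_0(\alpha e_n,\theta,0)$. If $F_k\ni z_k\to z$, $\xi_k\to\xi$ in $\R^n$ and $c_k\to c$ in $\R$, a first order expansion gives
\begin{multline}\label{expand}
\mu_k^{-1}\,\G_k\big(\nabla\tilde P_k(z_k)+\mu_k\xi_k,\ \tilde\ell_k(z_k)+\mu_kc_k,\ r_kz_k\big)\\
\longrightarrow\ \xi_n+\tau\cdot\xi'-\kappa(\theta\xi_n+\alpha c)+h(z').
\end{multline}

\smallskip
\textbf{Step 2 -- Boundary values.} By \eqref{strip}, every $x_0\in T$ is a limit of points of $F_k$. Define
\[
\underline g(x_0)=\liminf_{k\to\infty,\ F_k\ni y\to x_0}w_k^+(y),\qquad
\overline g(x_0)=\limsup_{k\to\infty,\ F_k\ni y\to x_0}w_k^+(y).
\]
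Let $\underline w^\pm$ and $\overline w^\pm$ be the analogous lower and upper limits of $w_k^\pm$ along points of $A_k^\pm$. They are respectively lower and upper semicontinuous in $B_1\cap\{\pm x_n\ge0\}$, and they equal $w^\pm$ off $T$. We claim that
\begin{equation}\label{traces}
\underline w^+=\underline g,\quad\overline w^+=\overline g,\quad\underline w^-=\theta\underline g,\quad\overline w^-=\theta\overline g\qquad\text{on }T .
\end{equation}
Given $\sigma>0$, there is $\rho>0$ such that, for large $k$,
\[
w_k^+\ge\underline g(x_0)-\sigma,\qquad w_k^-\ge\theta\underline g(x_0)-\sigma\qquad\text{on }F_k\cap B_\rho(x_0).
\]
The second inequality uses \eqref{basic} and $\theta\ge0$. By Lemma \ref{barrier} and \eqref{strip}, these inequalities extend to $A_k^\pm\cap B_{\rho/2}(x_0)$ with an additional error $C_\rho(|x_n|+o(1))$. Hence $\underline w^+\ge\underline g$ and $\underline w^-\ge\theta\underline g$ at $x_0$. The opposite inequalities hold because $F_k\subset A_k^\pm$. The upper limits are treated in the same way.

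\smallskip
\textbf{Step 3 -- The transmission condition.} Let $x_0\in T$, let $\phi(x')$ be a quadratic polynomial, and let $a,b\in\R$. We prove the following statement.
\begin{quote}
$(\ast)$ Suppose that $\phi(x_0')=\underline g(x_0)$ and that, near $x_0$,
\[
\phi+ax_n\le\underline w^+\ \ (x_n\ge0),\qquad\theta\phi+bx_n\le\underline w^-\ \ (x_n\le0).
\]
Then $a+\tau\cdot\nabla\phi(x_0')-\kappa b+h(x_0')\le0$. The same holds for $\overline g,\overline w^\pm$ with these three inequalities reversed.
\end{quote}

Fix $\sigma>0$, put $\phi_1=\phi-|x'-x_0'|^2$, and let
\[
\varphi^+=\phi_1+(a-\sigma)x_n+C_*x_n^2,\qquad\varphi^-=\theta\phi_1+(b+\sigma)x_n+C_*x_n^2,
\]
where $C_*>0$ is so large that $E^\pm(D^2\varphi^\pm)>0$. There is an affine $\psi$ with
\[
\varphi^-=\theta\varphi^++\alpha x_n\psi .
\]
Let $Z=\{|x'-x_0'|\le\rho,\ |x_n|\le\rho\}$, with $\rho<\sigma/C_*$ small. In the upper half of $Z$ we have $\varphi^+<\underline w^+$ except at $x_0$. In the lower half $\varphi^-\le\underline w^-$, strictly where $x_n<0$. Choose a smooth $\zeta(x')\ge0$ which vanishes near $x_0'$, is positive on $\{|x'-x_0'|=\rho\}$, and is small in $C^2$. Then
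\begin{equation}\label{strict}
E^-\big(D^2(\varphi^--\zeta)\big)>0\ \text{ in }Z,\qquad\varphi^--\zeta<\underline w^-\ \text{ on }\p Z\cap\{x_n\le0\}.
\end{equation}

\emph{The positive phase.} We work along a subsequence that realizes $\underline g(x_0)$. Let $t_k$ be the minimum of $w_k^+-\varphi^+$ on $A_k^+\cap Z$, attained at $z_k$. Then $t_k\to0$ and $z_k\to x_0$. Since $E^+(D^2\varphi^+)>0$, we have $z_k\in F_k$ for large $k$. The polynomial
\[
d_k=\tilde P_k+\mu_k(\varphi^++t_k)
\]
satisfies $d_k(z_k)=0$ and $\p_nd_k\ge\alpha/2$ in $Z$. With $C_1=2+\max_Z|\varphi^+|$, we have
\begin{equation}\label{dk}
-C_1\mu_k\le d_k\le\tilde u_k\ \text{ in }A_k^+\cap Z,\qquad d_k\le0\ \text{ in }A_k^-\cap Z .
\end{equation}
The first pair of inequalities follows from \eqref{basic} and the choice of $t_k$, and it gives $d_k\le0$ on $F_k\cap Z$. The last inequality then follows by monotonicity, because the vertical segment from a point of $A_k^-\cap Z$ to the top of $Z$ meets $F_k$.

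\emph{The negative phase.} Set
\[
s_k=\tilde\ell_k+\mu_k\psi,\qquad V_k=s_kd_k-\mu_k\zeta .
\]
Then
\[
\frac{V_k-\tilde\ell_k\tilde P_k}{\mu_k}=\tilde\ell_k(\varphi^++t_k)+\psi d_k-\zeta\ \longrightarrow\ \varphi^--\zeta\quad\text{in }C^2(Z).
\]
By \eqref{strict}, for large $k$ the function $V_k-\tilde u_k$ is negative on $A_k^-\cap\p Z$ and has no local maximum in the open negative phase inside $Z$. Therefore
\begin{equation}\label{mp}
V_k-\tilde u_k\le\max_{F_k\cap Z}\,(V_k)^+\qquad\text{in }A_k^-\cap Z .
\end{equation}
The same reasoning applies if a constant of size $o(\mu_k)$ is added to $s_k$.

The right side of \eqref{mp} need not vanish, since $s_k$ may be negative. To control this, let
\[
m_k=\max_{F_k\cap Z}\Big(-s_k-\frac{\zeta}{C_1}\Big)^+,\qquad\omega_k=\frac{4C_1\mu_k}{\alpha}|\p_ns_k|=o(\mu_k).
\]
We claim that $m_k\le2\omega_k$. On $F_k\cap Z$ we have $-C_1\mu_k\le d_k\le0$, so
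\begin{equation}\label{onF}
V_k\le\Big(m_k+\frac\zeta{C_1}\Big)C_1\mu_k-\mu_k\zeta=C_1\mu_km_k\qquad\text{on }F_k\cap Z .
\end{equation}
By \eqref{mp} and $\tilde u_k\le0$, the bound $V_k\le C_1\mu_km_k$ holds in all of $A_k^-\cap Z$. We may suppose that $m_k>\omega_k$. Let $y_k$ be a point where $m_k$ is attained, and let
\[
y=y_k-\frac{4C_1\mu_k}{\alpha}\,e_n .
\]
By \eqref{strip}, $y\in Z$. Also $d_k(y)\le-2C_1\mu_k$, so $y\in A_k^-$ by \eqref{dk}. Since $\zeta$ does not depend on $x_n$, we have $-s_k(y)\ge m_k-\omega_k+\zeta(y')/C_1>0$. Hence
\[
2C_1\mu_k(m_k-\omega_k)\le V_k(y)\le C_1\mu_km_k,
\]
which proves the claim.

We can thus replace $s_k$ by $s_k+m_k$, also in the definition of $V_k$. Now $s_k\ge-\zeta/C_1$ on $F_k\cap Z$, and in particular $s_k(z_k)\ge0$. The computation \eqref{onF} gives $V_k\le0$ on $F_k\cap Z$, so $V_k\le\tilde u_k$ in $A_k^-\cap Z$ by \eqref{mp}.

Recall \eqref{dk} and that $\zeta=0$ near $z_k$. We conclude that, for every $\theta'>s_k(z_k)$, the function $d_k^+-\theta'd_k^-$ touches $\tilde u_k$ from below at $z_k$. Therefore
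\[
\G_k\big(\nabla d_k(z_k),s_k(z_k),r_kz_k\big)\le0 .
\]
We apply \eqref{expand}, noting that $\theta\varphi_n^++\alpha\psi=\varphi_n^-$ on $T$, and find
\[
(a-\sigma)+\tau\cdot\nabla\phi(x_0')-\kappa(b+\sigma)+h(x_0')\le0 .
\]
Letting $\sigma\to0$ proves the first half of $(\ast)$.

\emph{Contact from above.} Reverse the signs of the terms $|x'-x_0'|^2$, $\sigma x_n$, $C_*x_n^2$ and $\zeta$, and let $t_k$ be the maximum of $w_k^+-\varphi^+$. We obtain $z_k\in F_k$ with $z_k\to x_0$, $d_k(z_k)=0$ and $\tilde u_k\le d_k$ in $A_k^+\cap Z$. Consequently $Z\cap\{d_k\le0\}\subset A_k^-$, and $Z\cap\{d_k<0\}$ does not meet $F_k$.

On $Z\cap\{d_k=0\}$ the function $V_k=s_kd_k+\mu_k\zeta$ satisfies $V_k\ge0\ge\tilde u_k$. The argument for \eqref{mp}, applied in $Z\cap\{d_k\le0\}$, gives $\tilde u_k\le V_k$ there. We also have $\tilde u_k\le0$ in this set. So for $\sigma'>0$ and $\theta'=(s_k(z_k)-\sigma')^+$, the function $d_k^+-\theta'd_k^-$ touches $\tilde u_k$ from above at $z_k$. Since $\G_k$ is nonincreasing in $\theta$, we get $\G_k(\nabla d_k(z_k),s_k(z_k),r_kz_k)\ge0$, and we conclude by \eqref{expand}.

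\smallskip
\textbf{Step 4 -- The new profile.} Suppose that $\mathfrak e_k/\mu_k\to1$. Then $w_k^\pm\to0$ uniformly, by \eqref{basic}. The equations give $E^\pm(0)=0$, and $(\ast)$ gives $h\equiv0$. This contradicts \eqref{defect}. Hence
\begin{equation}\label{mubound}
\mu_k\le C\eps_kr_k .
\end{equation}
In particular $\mu_k/r_k\to0$. In case (I), \eqref{Ek} and \eqref{C1} then show that $E^\pm$ are affine. In case (III), $\theta=0$ and $E^+$ is convex or concave.

By Lemma \ref{HI} in the next section, $\underline g=\overline g$. So $w^\pm$ extend continuously to $T$, and
\begin{equation}\label{unif}
w_k^\pm(y_k)\to w^\pm(y)\qquad\text{whenever }A_k^\pm\ni y_k\to y\in B_1 .
\end{equation}
Proposition \ref{reg} below provides quadratic polynomials $Q^\pm$ with
\[
|w^\pm-Q^\pm|\le C|x|^{2+\gamma_1},
\]
where $\gamma_1=1$ in case (I) and $\gamma_1>0$ in the other cases. Since $w_k^+(0)=0$, we have $Q^+(0)=0$. Since $w^-=\theta w^+$ on $T$, we have $Q^-=\theta Q^++\alpha x_n\psi$ for some affine $\psi$. Define
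\[
\bar P_k(x)=P_k(x)+r_k\mu_kQ^+(x/r_k),\qquad\bar\ell_k(x)=\ell_k(x)+\mu_k\psi(x/r_k).
\]
By \eqref{mubound}, $\|(\bar P_k-P_k,\bar\ell_k-\ell_k)\|_{r_k}\le C\eps_k\le\eps_k/\delta_k$ for large $k$.

The rescaled polynomials $\hat P_k=\tilde P_k+\mu_kQ^+$ and $\hat\ell_k=\tilde\ell_k+\mu_k\psi$ satisfy
\[
\hat\ell_k\hat P_k=\tilde\ell_k\tilde P_k+\mu_k\big(Q^-+o(1)\big).
\]
Fix $\rho\le1/4$. By \eqref{unif}, for large $k$ and with $C$ independent of $\rho$,
\begin{align*}
|\tilde u_k-\hat P_k|&\le C\rho^{2+\gamma_1}\mu_k\quad\text{in }A_k^+\cap B_{2\rho},\\
|\tilde u_k-\hat\ell_k\hat P_k|&\le C\rho^{2+\gamma_1}\mu_k\quad\text{in }A_k^-\cap B_{2\rho}.
\end{align*}
The first line gives $\hat P_k\le C\rho^{2+\gamma_1}\mu_k$ on $F_k\cap B_{2\rho}$. As $\p_n\hat P_k>0$, the same bound holds in $A_k^-\cap B_\rho$. Scaling back and using \eqref{mubound}, we see that $u_k$ is $(\bar P_k,\bar\ell_k,C\rho^{\gamma_1}\eps_k)$ flat in $B_{\rho r_k}$.

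In every case $\lim\gamma_k^*<\gamma_1$. We can therefore fix $\rho$ so that $C\rho^{\gamma_1}\le\rho^{\gamma_k^*}$ for large $k$. Since eventually $\rho\ge\delta_k$, we have reached a contradiction.
\end{proof}

\begin{rem}\label{interior}
We also need the interior counterpart, which is a form of Savin's theorem \cite{S}. Assume \eqref{C1}. Let $B_r(y)$ lie in one phase, and let $|u-Q|\le\eps r^2$ there, where $Q$ is quadratic, $\|D^2Q\|\le R-1$, $\eps\le\delta$ and $r^\gamma\le\delta\eps$. If $\delta$ is small universal, there are $\rho\in[\delta,1/2]$ and a quadratic $\bar Q$ with
\[
|u-\bar Q|\le\rho^\gamma\eps(\rho r)^2\ \text{ in }B_{\rho r}(y),\qquad|\bar Q-Q|\le\eps r^2/\delta\ \text{ in }B_r(y).
\]
Indeed, put $t=\eps+|\F_\pm(D^2Q,y)-f_\pm(y)|$. Along a sequence of counterexamples, $(u-Q)(y+rx)/(tr^2)$ converges to a solution of $E(D^2w)=0$, as in Step 1. If $\eps/t\to0$, then $w=0$ and $|E(0)|=1$, which is absurd. Hence $t\le C\eps$, $E$ is affine, and the Taylor polynomial of $w$ provides $\bar Q$.
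\end{rem}

\section{Harnack inequality}\label{harnack}

This section and the next concern only the bounded limits constructed in Steps 1 and 2 above. We use their equations, \eqref{traces} and $(\ast)$. Constants may depend on these limits and on all the parameters in \eqref{lim}.

We first reduce the transmission condition to a jump of the normal derivative. If $\kappa\theta>0$, define near $T$
\[
U(x)=\begin{cases}w^+(x'+\tau x_n,x_n),&x_n>0,\\ \theta^{-1}w^-(x',\kappa\theta x_n),&x_n<0,\end{cases}\qquad j=-h .
\]
If $\kappa\theta=0$, define
\[
U(x)=w^+(x'+\tau|x_n|,|x_n|),\qquad j=\begin{cases}-2h&\text{if }\kappa=0,\\ 2(\kappa w_n^--h)&\text{if }\kappa>0=\theta.\end{cases}
\]
In the last case $w^-$ vanishes continuously on $T$, by \eqref{traces}. Theorem \ref{SSthm}(ii) then shows that $w_n^-$ exists on $T$, that it is locally $C^{1,\gamma_0}$ there, and that $w^-(x)/x_n\to w_n^-(x_0)$ as $x\to x_0\in T$.

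For $\pm x_n>0$, the function $U$ solves a uniformly elliptic equation $\hat E^\pm(D^2U)=0$, obtained from $E^+$ or $E^-$ by a linear change of variables. Let $\underline U$ and $\overline U$ be its extensions to $T$ by $\underline g$ and $\overline g$. By \eqref{traces} they are lower and upper semicontinuous.

Call $\varphi$ \emph{piecewise} $C^2$ if it is continuous, and $C^2$ up to $T$ from each side. Write $[\varphi_n]=\varphi_n(x',0+)-\varphi_n(x',0-)$.

\begin{lem}\label{jump}
If a piecewise $C^2$ function $\varphi$ touches $\underline U$ from below at $x_0\in T$, then $[\varphi_n]\le j$ at $x_0$. When $\kappa\theta=0$, contact from below in $\{x_n\ge0\}$ alone implies $\varphi_n(x_0',0+)\le j(x_0)/2$. The reverse inequalities hold for contact with $\overline U$ from above.
\end{lem}

\begin{proof}
Undo the change of variables. Let $\phi$ be the second order Taylor polynomial of $\varphi|_T$ at $x_0$, minus $|x'-x_0'|^2$. After changing the normal slopes by an arbitrarily small amount, we obtain test functions of the form used in $(\ast)$. If $\kappa\theta>0$, the conclusion is then exactly $(\ast)$.

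If $\kappa\theta=0$, we are given only the test function for $\underline w^+$, and must supply $b$. When $\kappa=0$, Lemma \ref{barrier} applied to $\theta\phi-\underline w^-$ shows that a large $b$ is allowed, and its value does not affect the conclusion of $(\ast)$. When $\theta=0$, every $b>w_n^-(x_0)$ is allowed. This proves the one-sided inequality. The bound on the jump follows because $U$ is even in $x_n$. Contact from above is analogous.
\end{proof}

\begin{lem}\label{HI}
We have $\underline g=\overline g$ on $T$.
\end{lem}

\begin{proof}
Take a point of $T$ as the origin and work in a small ball around it, where $|j|<J$. In this proof $\M^\pm$ have the ellipticity constants of $\hat E^\pm$. By Lemma \ref{jump}, no smooth function touches $\underline U-J|x_n|$ from below at a point of $T$. So this function is a viscosity supersolution of $\M^-(D^2v)\le C$ across $T$. Likewise $\overline U+J|x_n|$ is a subsolution of $\M^+(D^2v)\ge-C$.

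Let $m=\inf_{B_r}\underline U$, $\omega(r)=\sup_{B_r}\overline U-m$ and $y=re_n/4$. Suppose that $U(y)\ge m+\omega(r)/2$; the other case is symmetric. The interior Harnack inequality gives $U-m\ge c\,\omega(r)-Cr^2$ in $\overline B_{r/8}(y)$. The function
\[
W=\underline U-m+J(r-|x_n|)
\]
is a nonnegative supersolution in $B_r$. Compare it in $B_{2r/3}(y)\setminus B_{r/8}(y)$ with the usual radial subsolution, a combination of $|x-y|^{-p}$, $|x-y|^2$ and a constant. This yields $W\ge c\,\omega(r)-Cr^2$ in $B_{r/4}$. Thus
\[
\omega(r/4)\le(1-c)\,\omega(r)+Cr,
\]
and $\omega(r)\to0$ as $r\to0$.
\end{proof}

\section{The limiting problem}\label{limiting}

We now know that $U$ and $w^\pm$ are continuous up to $T$.

\begin{prop}\label{reg}
If $E^\pm$ are affine, then $w^\pm$ are smooth up to $T$ near $0$. If $n=2$, or if $\theta=0$ and $E^+$ is convex or concave, there are $\gamma_1>0$ and quadratic polynomials $Q^\pm$ such that $|w^\pm-Q^\pm|\le C|x|^{2+\gamma_1}$.
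\end{prop}

\begin{proof}
It is enough to show that near $0$ the function $U$ is smooth, respectively $C^{2,\gamma_1}$, in $\{x_n\ge0\}$. The same then holds for $w^+$. The function $w^-$ solves a Dirichlet problem with datum $\theta w^+$ on $T$, so its regularity follows from linear theory, respectively from Theorem \ref{SSthm}(ii).

We use the following uniqueness property in a small ball $B_\rho$. Suppose that $\tilde U\in C(\overline B_\rho)$ is piecewise $C^2$ in $B_\rho$, solves the same equations as $U$, and satisfies $[\tilde U_n]=j$ on $T$ and $\tilde U=U$ on $\p B_\rho$. Then $\tilde U=U$. Indeed, for $\sigma>0$ the function $U-\tilde U-\sigma(|x_n|+x_n^2)$ has no interior minimum off $T$, by ellipticity, and none on $T$, by Lemma \ref{jump}. So $U\ge\tilde U$, and symmetrically $U\le\tilde U$.

\smallskip
\emph{Case 1. Affine operators.} Here $j$ is smooth. Subtracting $j(x')x_n^+$, we are led to the problem
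\[
a^\pm_{il}\,v_{il}=c^\pm(x)\ \text{ for }\pm x_n>0,\qquad[v_n]=0\ \text{ on }T,
\]
with smooth $c^\pm$ and constant positive definite matrices, normalized by $a^\pm_{nn}=1$. It has the divergence form
\[
\p_n(v_n)+\sum_{i<n}\p_i\Big(2a_{in}v_n+\sum_{l<n}a_{il}v_l\Big)=c,
\]
where $a=a^\pm$ and $c=c^\pm$ for $\pm x_n>0$. The symmetric part of the coefficient matrix is $a$. Hence there is a weak solution in $C(\overline B_\rho)$ with any continuous boundary values \cite[Theorem 8.30]{GT}.

The coefficients depend only on $x_n$, so difference quotients place all tangential derivatives of $v$ in $H^1_{loc}$. Solving the equation for $v_{nn}$ and differentiating repeatedly, we find that $v$ is smooth up to $T$ from each side. The weak formulation gives $[v_n]=0$. We conclude by uniqueness.

\smallskip
\emph{Case 2. $n=2$ and $\kappa\theta>0$.} Here $j$ is affine. Subtracting $j(x_1)x_2^+$ only translates the argument of $\hat E^+$, so we may assume $j=0$. Let $\hat E^\pm_\sigma$ be mollifications of $\hat E^\pm$. Let $\chi$ be smooth and nondecreasing, with $\chi=0$ on $(-\infty,-1]$ and $\chi=1$ on $[1,\infty)$. By Theorem \ref{plane}(iii) there are smooth solutions of
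\[
\chi(x_2/\sigma)\,\hat E_\sigma^+(D^2U^\sigma)+\big(1-\chi(x_2/\sigma)\big)\,\hat E_\sigma^-(D^2U^\sigma)=0\quad\text{in }B_\rho,
\]
with smooth boundary values converging uniformly to $U$. They are bounded and equicontinuous in $\overline B_\rho$ \cite[Proposition 4.14]{CC}.

Each $U^\sigma$ solves a linear uniformly elliptic equation with bounded right hand side. Since the operator does not depend on $x_1$, the derivative $U_1^\sigma$ solves a homogeneous one. Two applications of Theorem \ref{plane}(i) bound $U^\sigma_{11}$ and $U^\sigma_{12}$ in $C^{0,\gamma_1}_{loc}$, uniformly in $\sigma$. The equation then bounds $U_{22}^\sigma$ locally.

A limit $\tilde U$ is therefore $C^{1,1}_{loc}$, so $[\tilde U_2]=0$. On each side it solves $\hat E^\pm(D^2\tilde U)=0$, which expresses $\tilde U_{22}$ as a Lipschitz function of $(\tilde U_{11},\tilde U_{12})$. Thus $\tilde U$ is $C^{2,\gamma_1}$ up to $T$ from each side, and $U=\tilde U$ by uniqueness.

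\smallskip
\emph{Case 3. $\kappa\theta=0$.} By Lemma \ref{jump}, in $\{x_n\ge0\}$ the function $U$ is a viscosity solution of the Neumann problem with datum $j/2\in C^{1,\gamma_0}$. If $E^+$ is convex or concave, Theorem \ref{neumann} gives the result.

Let $n=2$. By Theorems \ref{neumann} and \ref{plane}(ii), $U$ is $C^1$ up to $T$ and $C^2$ off $T$. Its difference quotients solve homogeneous linear uniformly elliptic equations. Passing to the limit, $U_2$ satisfies the Pucci inequalities, and the estimate of Theorem \ref{plane}(i) holds for $U_2-l$ in interior balls, for every affine $l$. Since $U_2=j/2$ on $T$, Theorem \ref{SSthm}(i) gives a first order expansion of $U_2$ at each point of $T$. Combining it with the rescaled interior estimate, we get $U_2\in C^{1,\gamma_1}$ up to $T$. Finally, $U_{11}$ is a Lipschitz function of $(U_{12},U_{22})$.
\end{proof}

\section{The iteration}\label{iteration}

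\begin{proof}[Proof of Theorems \ref{main} and \ref{rough}]
Theorem \ref{main} corresponds to case (I) of Proposition \ref{IF}, and Theorem \ref{rough} to cases (II) and (III). Let $\delta,\gamma^*$ be as in that proposition, and put $S=\delta^{-1}(1-2^{-\gamma^*})^{-1}$.

\smallskip
\textbf{Step 1 -- Expansions on $F(u)$.} Consider the profiles given by Lemma \ref{start} with $\sigma=\delta/2$, with $\ell\equiv0$ in case (III). Choose a universal $\eps_0\le\delta$ so small that every profile within $\|\cdot\|_1$-distance $S\eps_0$ of one of them is admissible and satisfies
\[
\p_nP(0)\ge\frac1{2L},\qquad|H(0)|\le\delta,\qquad\text{and, in case (III),}\quad|\ell(0)|\le\delta .
\]
Next choose $r_0\le\bar r$ with $C_0r_0^{\gamma_0}\le\eps_0$ and $r_0^\gamma\le\delta\eps_0$. Finally take $\bar\eta$ from Lemma \ref{start} with $r=r_0$.

Fix $z\in F(u)\cap\overline B_{3/4}$. Starting from Lemma \ref{start}, repeated use of Proposition \ref{IF} gives radii $r_{i+1}\in[\delta r_i,r_i/2]$ and profiles $(P_i,\ell_i)$ such that $u$ is $(P_i,\ell_i,\eps_i)$ flat in $B_{r_i}(z)$, with
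\[
\eps_i=\eps_0(r_i/r_0)^{\gamma^*},\qquad\|(P_{i+1}-P_i,\ell_{i+1}-\ell_i)\|_{r_i}\le\eps_i/\delta .
\]
The hypotheses hold at every step. Indeed, $r_i^\gamma\le\delta\eps_i$ because $\gamma^*\le\gamma$, and the total change of the profile in $\|\cdot\|_1$ is at most $S\eps_0$.

The profiles converge to some $(P,\ell)$, and $\|(P-P_i,\ell-\ell_i)\|_{r_i}\le S\eps_i$. Hence
\[
|P-P_i|+|\ell P-\ell_iP_i|\le C\eps_ir_i^2\quad\text{in }B_{r_i}.
\]
Let $Q_z^+(x)=P(x-z)$, and let $Q_z^-$ be the second order Taylor polynomial at $z$ of $(\ell P)(x-z)$. Since $r_{i+1}\ge\delta r_i$, we obtain in $A^\pm(u)\cap B_{r_0}(z)$
\begin{equation}\label{taylor}
|u-Q_z^\pm|\le C|x-z|^{2+\gamma^*},\qquad\pm Q_z^+\ge-C|x-z|^{2+\gamma^*},
\end{equation}
with $C$ universal.

\smallskip
\textbf{Step 2 -- The graph.} Let $\nu_z$ be the direction of $\nabla Q_z^+(z)$. By the second inequality in \eqref{taylor}, $B_{t/2}(z+t\nu_z)\subset B_1^+(u)$ for $t\le c$. Let $y,z\in F(u)\cap\overline B_{3/4}$ with $t=|y-z|\le c$. The first inequality gives $|Q_y^+-Q_z^+|\le Ct^{2+\gamma^*}$ in that ball, and therefore
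\[
|D^i(Q_y^+-Q_z^+)(z)|\le C|y-z|^{2+\gamma^*-i},\qquad i=0,1,2 .
\]
For $|y-z|>c$ this is trivial. Whitney's extension theorem \cite[Chapter VI]{St} gives $\Phi\in C^{2,\gamma^*}(\R^n)$, of universal norm, whose Taylor polynomial at each such $z$ is $Q_z^+$. In particular $\Phi=0$ and $\Phi_n\ge1/(2L)$ on $F(u)\cap\overline B_{3/4}$.

By \eqref{flat}, each segment $\{x'\}\times[-2\bar\eta,2\bar\eta]$ with $|x'|<2/3$ meets $F(u)$. After decreasing $\bar\eta$, which changes none of the other constants, we have $\Phi_n\ge1/(4L)$ on these segments. So each of them contains exactly one zero of $\Phi$, and that zero is its only point in $F(u)$. By the implicit function theorem, $F(u)\cap\{|x'|<2/3\}$ is a $C^{2,\gamma^*}$ graph with a universal bound. This proves Theorem \ref{rough} and, since $\gamma^*=\gamma$ in case (I), the first assertion of Theorem \ref{main}.

\smallskip
\textbf{Step 3 -- Regularity of $u$ in case (I).} Let $y\in B_1^\pm(u)\cap B_{2/3}$ be at distance $t\le c$ from $F(u)$, and let $z\in F(u)$ be a nearest point. By \eqref{taylor} we can iterate Remark \ref{interior}, starting from $Q=Q_z^\pm$, $r=t$ and $\eps=Ct^\gamma$, with $C$ large and then $c$ small. We get a quadratic $Q_y$ with
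\[
|u-Q_y|\le C|x-y|^{2+\gamma},\qquad|Q_y-Q_z^\pm|\le Ct^{2+\gamma}\qquad\text{in }B_t(y).
\]
The second bound implies $|Q_y-Q_z^\pm|\le C|x-y|^{2+\gamma}$ outside $B_t(y)$. By \eqref{taylor}, the first bound then holds in all of $A^\pm(u)\cap B_c(y)$. So $u$ has uniform expansions of order $2+\gamma$ at all points of each closed phase near $F(u)\cap B_{1/2}$. As the phases are bounded there by a $C^{2,\gamma}$ graph, this is the desired estimate.
\end{proof}

We close with the two examples announced in the introduction.

\begin{rem}[The exponent is optimal]\label{ex1}
Let $g$ have small norm in $C^{2,\gamma}(\R^{n-1})$. Put $a=(1+|\nabla g|^2)^{-1/2}\in C^{1,\gamma}$ and, with a standard mollifier $\chi$,
\[
\tilde d(x',s)=s\int a(x'+sy')\chi(y')\,dy',\qquad d(x)=\tilde d\big(x',x_n-g(x')\big).
\]
After an integration by parts, each first derivative of $\tilde d$ is the integral of $a(x'+sy')$ against a fixed smooth kernel. Hence $d\in C^{2,\gamma}$. Moreover $d$ has the sign of $x_n-g(x')$, and $|\nabla d|=1$ on the graph of $g$. So $u=2d^+-d^-$ solves \eqref{fb} for the Laplacian, with $f_+=2\Delta d$, $f_-=\Delta d$ and $G(b)=1+b$. Thus every small $C^{2,\gamma}$ graph is a flat free boundary.
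\end{rem}

\begin{rem}[Ellipticity alone is not enough]\label{ex2}
Nadirashvili, Tkachev and Vl\u adu\c t \cite{NTV} constructed a viscosity solution $w\in C^{1,1}$ of a uniformly elliptic equation $E(D^2w)=0$ in the unit ball of $\R^5$ which is not $C^2$ at $0$. For $n\ge6$ and small $t>0$, let $u=(x_n+tw(x_1,\dots,x_5))^+$. Denote by $M'$ the upper left $5\times5$ block of $M$, and take
\[
\F_\pm(M)=tE(M'/t)-tE(0)+\sum_{i>5}M_{ii},\qquad f_+=-tE(0),\qquad f_-=0 .
\]
Let $G$ satisfy \eqref{HG} and equal $b+1/\nu_n$ for $\nu_n\ge1/2$. Then $u$ solves \eqref{fb}, the constants in \eqref{HF} and \eqref{HG} do not depend on $t$, and \eqref{flat} holds with $\eta=Ct$. However, $F(u)$ is not $C^2$. So neither \eqref{C1} in Theorem \ref{main} nor the convexity hypothesis in Theorem \ref{rough}(b) can simply be omitted.
\end{rem}

\section{Appendix A}

We collect here the facts about fixed boundaries used above. The first is an elementary barrier estimate, which we also apply after reflection in $x_n$.

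\begin{lem}\label{barrier}
Let $x_0\in\{x_n=0\}$ and $0\le\sigma\le\rho/8$, and let $\Omega\subset B_\rho(x_0)\cap\{x_n>-\sigma\}$ be open. Let $v$ be upper semicontinuous in $\overline\Omega$, with $v\le C_1$, $\M^+(D^2v)\ge-C_1$ in $\Omega$, and $v\le0$ on $\p\Omega\cap B_\rho(x_0)$. Then
\[
v\le C(x_n+\sigma)\quad\text{in }\Omega\cap B_{\rho/2}(x_0),\qquad C=C(n,\lambda,\Lambda,\rho,C_1).
\]
\end{lem}

\begin{proof}
Given $x$, let $y=(x',-\sigma-\rho/8)$. If $x\notin B_{\rho/4}(y)$ the bound is trivial. Otherwise compare $v$ in $\Omega\cap B_{\rho/4}(y)$ with a large multiple of $(\rho/8)^{-p}-|\cdot-y|^{-p}$, which is a nonnegative strict supersolution there for $p$ large.
\end{proof}

In the next two theorems $v$ is continuous in $\overline B_1\cap\{x_n\ge0\}$, the equations hold in the open half ball in the viscosity sense, and $0<\bar\gamma<1$.

\begin{thm}[{\cite[Theorems 1.1 and 1.2]{SS}}]\label{SSthm}
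Let $x_0\in T\cap B_{1/2}$.
\begin{enumerate}
\item[(i)] If $\M^-(D^2v)\le0\le\M^+(D^2v)$ and $v|_T\in C^{1,\bar\gamma}$, there is an affine $l$ with $|v-l|\le C|x-x_0|^{1+\gamma_0}$.
\item[(ii)] If $\F(D^2v,x)=f$, with $\F,f$ as in \eqref{HF}, and $v|_T\in C^{2,\bar\gamma}$, there is a quadratic $Q$ with $|v-Q|\le C|x-x_0|^{2+\gamma_0}$.
\end{enumerate}
The exponent $\gamma_0\in(0,1)$ depends only on $n,\lambda,\Lambda,\gamma,\bar\gamma$. The constant $C$ and the coefficients of $l$ and $Q$ are bounded in terms of these, of $L$, of $\|v\|_\infty$ and of the norm of $v|_T$.
\end{thm}

No convexity is needed here. Comparing the polynomials in (ii) at nearby points shows that $v_n|_T$ is locally $C^{1,\gamma_0}$.

\begin{thm}[\cite{MS,LZ}]\label{neumann}
Let $E$ be uniformly elliptic and $E(D^2v)=0$. Suppose that $v_n=g\in C^{1,\bar\gamma}$ on $T$ in the viscosity sense. Then, for some $\gamma_1>0$, $v$ is $C^{1,\gamma_1}$ in $\overline B_{1/2}\cap\{x_n\ge0\}$ and the boundary condition holds pointwise. If $E$ is convex or concave, $v$ is $C^{2,\gamma_1}$ there.
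\end{thm}

\begin{thm}[{\cite{N}; \cite[Theorem 12.4 and Section 17.3]{GT}}]\label{plane}
Let $n=2$.
\begin{enumerate}
\item[(i)] If $v\in C^2(B_1)$ solves a uniformly elliptic equation $a_{il}(x)v_{il}=f$, then
\[
\|v\|_{C^{1,\gamma_1}(B_{1/2})}\le C(\|v\|_\infty+\|f\|_\infty),
\]
where $\gamma_1>0$ and $C$ depend only on the ellipticity constants.
\item[(ii)] Viscosity solutions of uniformly elliptic equations $E(D^2v)=0$ are locally $C^{2,\gamma_1}$.
\item[(iii)] If $E(M,x)$ is smooth and uniformly elliptic, with $|\nabla_xE|\le C(1+\|M\|)$, then the Dirichlet problem for $E(D^2v,x)=0$ in a disc, with smooth data, has a solution which is smooth in the disc and continuous in its closure.
\end{enumerate}
\end{thm}

\section{Appendix B}

We prove Corollary \ref{smooth} with the transformation of \cite{KNS}. Because $u_\nu^-$ and $\p_bG$ may vanish, we verify that the resulting boundary conditions are coercive.

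Choose coordinates at a point of $F(u)\cap B_{1/2}$ so that it is the origin and $\nu=e_n$ there. Let $\alpha=u_\nu^+(0)>0$ and $\beta=u_\nu^-(0)\ge0$. For small $y$ with $y_n\ge0$, and a constant $C>1/\alpha$, define $X$ and $Y$ by
\[
u\big(y',X(y)\big)=y_n,\qquad Y(y)=u\big(y',X(y)-Cy_n\big),
\]
where $(y',X(y))\in A^+(u)$. The two maps $y\mapsto(y',X)$ and $y\mapsto(y',X-Cy_n)$ parametrize the closed phases near $0$. By Theorem \ref{main}, $X$ and $Y$ are $C^{2,\gamma}$ up to $\{y_n=0\}$. The equations in \eqref{fb} become a second order system for $(X,Y)$. On $\{y_n=0\}$ we have $Y=0$ and a first order condition coming from $G$.

A variation $(\dot X,\dot Y)$ changes $u$, at fixed $x$ and with coefficients frozen at $0$, by
\[
w^+=-\alpha\dot X,\qquad w^-=\dot Y-\beta\dot X .
\]
This change of unknowns is invertible. Written in the variable $x$, the principal part of the linearized problem at $0$ is \eqref{lim}, with $E^\pm$ linear, $h=0$, $\theta=\beta/\alpha$ and $\kappa=\p_bG(\beta,e_n,0)$. In particular the system is elliptic.

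For $\xi\in\R^{n-1}\setminus\{0\}$, the bounded solutions of the two equations with tangential frequency $\xi$ are
\[
w^\pm=c^\pm\exp\big(i\xi\cdot x'-m^\pm|x_n|\big),\qquad\operatorname{Re}m^\pm>0 .
\]
The boundary conditions read $c^-=\theta c^+$ and $(m^++\kappa\theta m^--i\tau\cdot\xi)\,c^+=0$. The factor in parentheses has positive real part, so $c^\pm=0$. This is the complementing condition.

The regularity theory for elliptic systems with complementing boundary conditions now applies; see \cite{ADN}, \cite[Chapter 6]{Mo} and \cite{KNS}. By that theory, a $C^{2,\gamma}$ solution is $C^{k+2,\gamma}$ up to the boundary when the equations are $C^{k,\gamma}$ and the first order boundary condition is $C^{k+1,\gamma}$, $k\ge1$. It is smooth, or analytic, when they are. Since $F(u)$ is the graph of $X(\cdot,0)$, Corollary \ref{smooth} follows.

\end{document}
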